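\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\xx}{\underline{x}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\red}{\mathrm{red}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\iso}{Iso}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\charK}{char}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
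\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Product structure along isosingular loci]{Product structure along isosingular loci in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a variety over an algebraically closed field of any characteristic is formally a product along each isosingular locus, up to a finite flat cover. The degree of the cover is an invariant of the singularity. It equals $1$ exactly when Ephraim's product decomposition holds, and it divides the inseparable degree of the orbit map of the contact group at every sufficiently high truncation. This answers a question of Chiu and Hauser and extends their decomposition theorem to all large characteristics. In every positive characteristic we give a normal hypersurface for which no cover by a product is purely inseparable.
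\end{abstract}

\maketitle

Let $X$ be a variety over an algebraically closed field $k$ and let $x\in X(k)$. The \emph{isosingular locus} of $X$ at $x$ is
\[
 \iso(X,x)=\{x'\in X(k)\mid \wh X_{x'}\simeq \wh X_x\},
\]
where $\wh X_x$ is the formal neighborhood of $x$. The notion goes back to Ephraim \cite{Eph78}, who proved that the corresponding locus in a complex analytic space is a manifold and locally splits off as a factor; see \cite{HM89} for a version for maps. Chiu and Hauser obtained the following algebraic counterpart. A \emph{smooth factor} of a germ is a direct factor $\wh\A^r$, where $\wh\A^r=\Spf k[[t_1,\ldots,t_r]]$. We say that a germ has no smooth factors if it has none with $r>0$.

\begin{theorem*}[{\cite[Theorems 1 and 2]{CH22}}]
The set $\iso(X,x)$ consists of the $k$-points of a smooth locally closed subscheme $X^{(x)}$. If $\charK k=0$, then there are a variety $Y$ and a point $y\in Y(k)$ such that
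\begin{equation}\label{eq:product}
 \wh X_x\simeq \wh{(X^{(x)})}_x\times \wh Y_y \tag{$*$}
\end{equation}
and $\wh Y_y$ has no smooth factors.
\end{theorem*}

They also showed that \eqref{eq:product} fails for the Whitney umbrella $w^p+zy^p=0$ in characteristic $p$. They related this to the inseparability of the orbit maps $\cK_\beta\to o(f_\beta)$ of the truncated contact groups, a phenomenon found by Greuel and Pham \cite{GP18}. They asked whether \eqref{eq:product} holds for a hypersurface whose orbit maps are separable for all large $\beta$ \cite[Question 3]{CH22}.

The purpose of this paper is to determine what replaces \eqref{eq:product} when no assumption is made on $k$ or on the orbit maps. We need two notions. A \emph{family of automorphisms} of $\wh X_x$ over a germ $T$ is a morphism $\Phi\colon T\times\wh X_x\to\wh X_x$ which is the identity on $\{0\}\times\wh X_x$. Its \emph{trajectory} is the restriction of $\Phi$ to $T\times\{x\}$. A \emph{transversal slice} is a subscheme $Y=V(z_1,\ldots,z_m)$ of a neighborhood of $x$ in $X$, where $z_1,\ldots,z_m$ restrict to a regular system of parameters of $X^{(x)}$ at $x$.

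\begin{introtheorem}\label{t:a}
Let $X$ be a variety over an algebraically closed field $k$ of any characteristic, let $x\in X(k)$, and put $S=\wh{(X^{(x)})}_x$ and $m=\dim S$. There is a purely inseparable morphism $\theta\colon\wh\A^m\to S$ such that a morphism from a reduced germ to $\wh X_x$ is a trajectory if and only if it factors through $\theta$. Let $\iota(X,x)$ be the degree of $\theta$.
\begin{enumerate}
\item For every transversal slice $Y$ there is a finite flat morphism
\[
 \wh\A^m\times\wh Y_x\longrightarrow \wh X_x
\]
of degree $\iota(X,x)$ which restricts to $\theta$ on $\wh\A^m\times\{x\}$ and to the inclusion on $\{0\}\times\wh Y_x$.
\item The largest dimension of a smooth factor of $\wh X_x$ is the rank of the tangent map of $\theta$ at $0$.
\item A decomposition \eqref{eq:product} exists if and only if $\iota(X,x)=1$. In that case any transversal slice may be taken for $Y$, and $\wh Y_x$ has no smooth factors.
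\end{enumerate}
\end{introtheorem}

The stated property determines $\theta$ up to an automorphism of $\wh\A^m$, so $\iota(X,x)$ depends only on $\wh X_x$. It equals $1$ in characteristic $0$, where we recover the theorem above, and it is a power of $p$ in characteristic $p$. Our second result compares it with the orbit maps.

\begin{introtheorem}\label{t:b}
For all $N,n,d$ there is an integer $\beta_0=\beta_0(N,n,d)$, independent of $k$, with the following property. Let $0\in X\subset\A^N$ be defined by polynomials $f=(f_1,\ldots,f_n)$ of degree at most $d$. Then, for every $\beta\geq\beta_0$, the number $\iota(X,0)$ divides the inseparable degree of the orbit map $\cK_\beta\to o(f_\beta)$. In particular, if this map is separable for a single $\beta\geq\beta_0$, then \eqref{eq:product} holds at $0$, and $\wh Y_y$ has no smooth factors.
\end{introtheorem}

Thus the question of Chiu and Hauser has a positive answer, for arbitrary varieties and under a weaker hypothesis. We also obtain their theorem in all large characteristics.

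\begin{introcorollary}\label{c:c}
For all $N,d$ there is an integer $b(N,d)$, independent of $k$, such that $\iota(X,x)\leq b(N,d)$ whenever $X\subset\A^N$ is defined in degree at most $d$ and $x\in X(k)$. If $\charK k>b(N,d)$, then \eqref{eq:product} holds at every point of every such $X$, and $\wh Y_y$ has no smooth factors.
\end{introcorollary}

For the Whitney umbrella the cover in Theorem~\ref{t:a} can be chosen purely inseparable. One would therefore hope that Ephraim's theorem holds in characteristic $p$ up to a universal homeomorphism. Our last result shows that this is false, even for normal hypersurfaces.

\begin{introtheorem}\label{t:d}
Let $\charK k=p>0$ and
\[
 f=uv(u+v)(u+yv)\bigl(w^p-(yv)^{p-1}w-zv^p\bigr)\in k[u,v,w,y,z].
\]
Let $X$ be either the reduced hypersurface $f=0$ in $\A^5$ or the normal hypersurface $\xi\eta=\zeta(\zeta+f)$ in $\A^8$. Then $X^{(0)}$ is the $z$-axis, but there is no germ $V$ admitting a purely inseparable morphism $\wh\A^1\times V\to\wh X_0$.
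\end{introtheorem}

From \cite{CH22} we take the use of the contact group, of uniform Artin approximation, and of transport from a general point of $X^{(x)}$. The new step is to apply Artin's theorem over a separably closed, generally imperfect, function field, after replacing the orbit by the quotient by the reduced stabilizer. A slicing lemma then takes the place of the Nagata--Zariski--Lipman criterion. Its case of degree $1$ is the known splitting criterion for Hasse--Schmidt derivations, see \cite[Exercise 30.1]{Mat89}. Separability plays a similar role in the slice theorem of \cite{BR85} and in Kerner's work on unfoldings \cite{Ker22}, and smoothness of stabilizers in large characteristic is studied in general in \cite{MST18}.

\subsection*{Conventions}
The field $k$ is algebraically closed, and a variety is a separated $k$-scheme of finite type. A \emph{germ} is a formal scheme $\Spf A$, with $(A,\fm_A)$ a complete Noetherian local $k$-algebra with residue field $k$. All morphisms are over $k$, and the words reduced, finite and flat refer to the rings. A morphism $\Spf B\to\Spf A$, or the map $A\to B$, is \emph{purely inseparable} if $\Spec B\to\Spec A$ is a finite universal homeomorphism. In characteristic $p$ this means that $A\to B$ is finite, has nilpotent kernel, and its image contains $B^q$ for some power $q$ of $p$. References to \cite{CH22} follow the numbering of the arXiv version.

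\section{Contact equivalence and the universal trajectory}\label{s:1}

In this section we construct $\theta$. The question is local, so we assume that $X\subset\A^N$ is defined by $f=(f_1,\ldots,f_n)$, with $f_i\in k[\xx]=k[x_1,\ldots,x_N]$ of degree at most $d$, and that $x=0$. We write $R=k[[\xx]]/(f)$, $\fm=\fm_R$ and $Z=X^{(x)}$.

For a $k$-algebra $A$, the \emph{contact group} $\cK(A)$ consists of the pairs $(M,\vp)$, where $M\in\GL_n(A[[\xx]])$ and where $\vp\in A[[\xx]]^N$ has $\vp(0)=0$ and an invertible Jacobian matrix at $0$. It acts on $A[[\xx]]^n$ by $h\mapsto M\cdot h(\vp)$. For $a\in X(A)$ we put $\gamma(a)=f(\xx+a)$. A subscript $\beta\geq1$ denotes reduction modulo $(\xx)^{\beta+1}$, and the subscript $\infty$ means that nothing is truncated. We use the following facts from \cite[Section 1]{CH22}. For finite $\beta$ the algebraic group $\cK_\beta$ is open in an affine space of dimension at most $(n^2+N)\binom{N+\beta}{N}$, and the orbit $o(f_\beta)$ is smooth and locally closed. A point $x'\in X(k)$ lies in $\iso(X,x)$ if and only if $\gamma(x')\in\cK(k)\cdot f$.

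\begin{definition}
Let $1\leq\beta\leq\infty$. A point $a\in X(A)$ is \emph{$\beta$-trivial} if $\gamma_\beta(a)\in\cK_\beta(A)\cdot f_\beta$.
\end{definition}

This property is preserved by homomorphisms $A\to A'$, and $\infty$-trivial points are $\beta$-trivial for all $\beta$. We identify morphisms $\Spf A\to\wh X_{x'}$ with points of $X(A)$ that reduce to $x'$.

\begin{lemma}\label{l:trajectory}
A morphism of germs $a\colon\Spf A\to\wh X_x$ is a trajectory if and only if it is $\infty$-trivial.
\end{lemma}

\begin{proof}
Suppose that $f(\xx+a)=M\cdot f(\vp)$ with $(M,\vp)\in\cK(A)$. Let $\vp^{-1}$ be the inverse substitution and $\psi=a+\vp^{-1}$. Then $f(\psi)=M(\vp^{-1})\cdot f$. Hence $\psi$ defines a morphism $\Spf A\times\wh X_x\to\wh X_x$ which is $a$ on $\Spf A\times\{x\}$ and an automorphism $\sigma$ on $\{0\}\times\wh X_x$. Composing with $1\times\sigma^{-1}$ gives a family with trajectory $a$.

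Conversely, a family with trajectory $a$ is given by some $\psi\in A[[\xx]]^N$ with $\psi(0)=a$ and $f_i(\psi)\in(f)$. We may choose $\psi\equiv\xx$ modulo $\fm_A$. Since $A[[\xx]]/(f)$ is flat over $A$, we have
\[
 f_i(\psi)-f_i\in(f)\cap\fm_AA[[\xx]]=\fm_A\cdot(f).
\]
So $f(\psi)=M\cdot f$ with $M\equiv1$ modulo $\fm_A$. The substitution $\chi=\psi-a$ fixes $0$ and is invertible, and $f(\xx+a)=M(\chi^{-1})\cdot f(\chi^{-1})$.
\end{proof}

The next lemma lets us move between the points of $Z$.

\begin{lemma}\label{l:transport}
For each $x'\in Z(k)$ there is an isomorphism $h\colon\wh X_{x'}\to\wh X_x$ such that, for all $\beta\leq\infty$, a morphism of germs $\Spf A\to\wh X_{x'}$ is $\beta$-trivial if and only if its composite with $h$ is.
\end{lemma}

\begin{proof}
Write $f(\xx+x')=M\cdot f(\vp)$ with $(M,\vp)\in\cK(k)$, and define $h$ by $x'+a\mapsto\vp(a)$, where $a$ has entries in $\fm_A$. Put $\vp_a=\vp(\xx+a)-\vp(a)$. Then $(M(\xx+a),\vp_a)\in\cK(A)$, and
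\[
 \gamma(x'+a)=M(\xx+a)\cdot f\bigl(\vp_a+\vp(a)\bigr)=(M(\xx+a),\vp_a)\cdot\gamma(\vp(a)).
\]
Thus $\gamma(x'+a)$ and $\gamma(\vp(a))$ lie in the same $\cK(A)$-orbit.
\end{proof}

To pass from a finite level to level $\infty$ we use Artin's theorem in the following form. It is important that the field is arbitrary and that the bound does not depend on it.

\begin{theorem}[{\cite[Theorem 6.1]{Art69}}]\label{t:artin}
For all $N,r,e,\alpha$ there is an integer $\beta$ with the following property. Let $L$ be any field, and consider a finite system of polynomials in $L[\xx,y_1,\ldots,y_r]$ of degree at most $e$. Then every solution in $L[\xx]^r$ modulo $(\xx)^\beta$ is congruent modulo $(\xx)^\alpha$ to an exact solution with entries in the henselization of $L[\xx]_{(\xx)}$.
\end{theorem}

Let $\beta_0=\beta_0(N,n,d)\geq1$ be such an integer for $r=n^2+N$, $e=d+1$ and $\alpha=2$. For the rest of this section we fix a finite $\beta\geq\beta_0$.

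\begin{corollary}\label{c:spread}
Let $L\supset k$ be a field and let $a\in X(L)$ be $\beta$-trivial. Then $a$ comes from an $\infty$-trivial point of $X(A)$ for some finitely generated $k$-subalgebra $A\subset L$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t:artin} to the system $f(\xx+a)=M\cdot f(\vp)$ in the unknowns $M,\vp$. The exact solution agrees with the given one modulo $(\xx)^2$, so it belongs to $\cK(L)$. Its finitely many entries come from an \'etale $L[\xx]$-algebra $E$ with an $L$-point over the origin. The algebra, the point and the entries descend to an \'etale $A[\xx]$-algebra $E_A$, for some finitely generated $A\subset L$. As $E_A$ is \'etale, the point lifts uniquely to a map $E_A\to A[[\xx]]$, which is compatible with $E\to L[[\xx]]$. Hence $M$ and $\vp$ have coefficients in $A$. It remains to adjoin to $A$ the coordinates of $a$ and the inverses of $\det M(0)$ and of the Jacobian determinant of $\vp$ at $0$.
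\end{proof}

Put $O=o(f_\beta)$. The case $L=k$ of the corollary shows that $Z=\gamma_\beta^{-1}(O)_{\red}$. Let $H\subset\cK_\beta$ be the scheme-theoretic stabilizer of $f_\beta$, so that $O=\cK_\beta/H$; see \cite[Chapter 7]{Mil17} for these quotients. Since $k$ is perfect, $H_\red$ is a smooth subgroup. The orbit map factors as
\[
 \cK_\beta\longrightarrow\wt O:=\cK_\beta/H_\red\overset{\pi}{\longrightarrow}O ,
\]
and the first map is smooth and surjective. After the faithfully flat base change $\cK_\beta\to O$, the map $\pi$ becomes the projection $\cK_\beta\times H/H_\red\to\cK_\beta$. Here $H/H_\red$ is a finite scheme with one point. So $\pi$ is a finite flat universal homeomorphism. Its degree
\[
 \iota_\beta=\operatorname{length}(H/H_\red)
\]
is the \emph{inseparable degree} of the orbit map. It is a power of the characteristic exponent of $k$, and it equals $1$ if and only if the orbit map is separable. We define
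\[
 \wt Z=(Z\times_O\wt O)_\red,\qquad \nu\colon\wt Z\longrightarrow Z .
\]
The projection $\nu$ is again a finite universal homeomorphism. For $x'\in Z(k)$ let $T_{x'}$ be the formal neighborhood of $\wt Z$ at the unique point over $x'$. It is a reduced germ, because $\wt Z$ is reduced and excellent.

\begin{lemma}\label{l:represent}
Let $\Spf A$ be a reduced germ and $x'\in Z(k)$. Composition with $\nu$ is a bijection from the morphisms $\Spf A\to T_{x'}$ to the $\beta$-trivial morphisms $\Spf A\to\wh X_{x'}$.
\end{lemma}

\begin{proof}
An $A$-point of $\wt Z$ gives an $A$-point of $\wt O$. This lifts to $\cK_\beta(A)$, as $\cK_\beta\to\wt O$ is smooth and surjective and $A$ is complete with residue field $k$. So its image in $X(A)$ is $\beta$-trivial.

Conversely, let $\gamma_\beta(a)=g\cdot f_\beta$ with $g\in\cK_\beta(A)$. Then $a$ factors through $\gamma_\beta^{-1}(O)$, and hence through $Z$, since $A$ is reduced. The pair $(a,gH_\red)$ is an $A$-point of $Z\times_O\wt O$, and hence of $\wt Z$. Finally, two lifts of $a$ to $\wt Z$ agree on all residue fields of $A$, because $\nu$ is radicial. As $A$ is reduced, they are equal.
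\end{proof}

\begin{proposition}\label{p:universal}
The germ $T_x$ is smooth. The morphism $\theta\colon T_x\to\wh Z_x$ induced by $\nu$ is purely inseparable and flat, and its degree divides $\iota_\beta$. A morphism from a reduced germ to $\wh X_x$ is a trajectory if and only if it factors through $\theta$.
\end{proposition}

\begin{proof}
We first work at a general point. Let $W$ be a nonempty smooth irreducible affine open subset of $\wt Z$, and let $L$ be a separable closure of $k(W)$. The resulting $L$-point of $\wt O$ lifts to $\cK_\beta(L)$, since a nonempty smooth scheme over a separably closed field has a rational point. Hence the point $\Spec L\to W\to X$ is $\beta$-trivial. By Corollary~\ref{c:spread} it comes from an $\infty$-trivial point over a finitely generated algebra $A_0\subset L$, which we may assume to contain $\cO(W)$. The fraction field of $A_0$ is finite and separable over $k(W)$. After inverting an element, $\Spec A_0\to W$ is therefore \'etale. Choose a closed point of $\Spec A_0$ and let $x'$ be its image in $Z$. Then $T_{x'}$ is the formal neighborhood of this closed point. So $T_{x'}$ is smooth and $T_{x'}\to\wh X_{x'}$ is $\infty$-trivial. By Lemma~\ref{l:represent}, every $\beta$-trivial morphism from a reduced germ to $\wh X_{x'}$ is $\infty$-trivial.

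By Lemma~\ref{l:transport} the last statement also holds at $x$. Together with Lemmas~\ref{l:trajectory} and~\ref{l:represent}, this gives the characterization of trajectories. Lemmas~\ref{l:transport} and~\ref{l:represent} also show that $T_x$ and $T_{x'}$ represent isomorphic functors on the category of reduced germs. Hence $T_x\simeq T_{x'}$ is smooth.

The morphism $\theta$ is a base change of $\nu$, so it is purely inseparable. Being a finite morphism between smooth germs of the same dimension, it is flat. Its degree is the length of $\nu^{-1}(x)$, which is a closed subscheme of $\pi^{-1}(f_\beta)=H/H_\red$. So $\deg\theta\leq\iota_\beta$. Both numbers are powers of the characteristic exponent, and the divisibility follows.
\end{proof}

In particular, $\iota(X,x)$ is the length of $\nu^{-1}(x)$ and can be computed at the single level $\beta_0$.

\section{Transversal slices and the proofs of Theorems \ref{t:a} and \ref{t:b}}\label{s:2}

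We keep the notation of Section~\ref{s:1}. Let $t=(t_1,\ldots,t_r)$. A family of automorphisms over $\wh\A^r$ is the same as a continuous $k[[t]]$-algebra endomorphism $\Phi$ of $R[[t]]$ which is the identity modulo $(t)$. Such a map is invertible, and $\Phi^{-1}$ is again a family. Let $\eps\colon R[[t]]\to k[[t]]$ be the reduction modulo $\fm$. The trajectories of $\Phi$ and $\Phi^{-1}$ are given by
\[
 a=\eps\circ\Phi|_R\qquad\text{and}\qquad a^-=\eps\circ\Phi^{-1}|_R .
\]

\begin{lemma}\label{l:slice}
\begin{enumerate}
\item The sets $a(\fm)$ and $a^-(\fm)$ generate the same ideal of $k[[t]]$.
\item Let $z_1,\ldots,z_r\in\fm$ be such that $k[[t]]/(a^-(z_1),\ldots,a^-(z_r))$ has finite length $\ell$. Then the map $R\to(R/(z_1,\ldots,z_r))[[t]]$ induced by $\Phi$ is finite and free of rank $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
An ideal $J\subset k[[t]]$ contains $a(\fm)$ if and only if $\eps\circ\Phi\equiv\eps$ modulo $J$. This is equivalent to $\eps\equiv\eps\circ\Phi^{-1}$ modulo $J$, which proves (1).

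For (2), put $g_i=\Phi^{-1}(z_i)$. Applying $\Phi^{-1}$ identifies the map in question with the natural map
\[
 R\longrightarrow B:=R[[t]]/(g_1,\ldots,g_r).
\]
We have $\eps(g_i)=a^-(z_i)$, so $B/\fm B$ has length $\ell$. Hence $B$ is finite over the complete ring $R$ \cite[Theorem 8.4]{Mat89}. The elements $\eps(g_i)$ form a system of parameters of $k[[t]]$, and thus a regular sequence. Since $R[[t]]$ is flat over $R$, so is $B$ \cite[Corollary to Theorem 22.5]{Mat89}. Therefore $B$ is free of rank $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:a}]
Proposition~\ref{p:universal} provides $\theta$, with $T_x\simeq\wh\A^m$. As $\theta$ factors through itself, it is the trajectory of a family $\Phi$ over $\wh\A^m$.

(1) Let $z_1,\ldots,z_m$ define $Y$. The trajectory $a^-$ of $\Phi^{-1}$ factors through $\theta$, and hence through $S$. The $z_i$ generate the maximal ideal of $S$, so the $a^-(z_i)$ generate the same ideal as $a^-(\fm)$. By Lemma~\ref{l:slice}(1) this is the ideal of the closed fiber of $\theta$, whose length is $\iota(X,x)$. By Lemma~\ref{l:slice}(2), the restriction of $\Phi$ to $\wh\A^m\times\wh Y_x$ is finite and flat of degree $\iota(X,x)$. It has the required restrictions by construction.

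(2) Let $r$ be the rank of the tangent map of $\theta$. If $\wh X_x\simeq\wh\A^s\times V$, then the translations of the first factor form a family whose trajectory is a closed immersion $\wh\A^s\to\wh X_x$. It factors through $\theta$, so $s\leq r$. Conversely, choose a subgerm $\wh\A^r\subset\wh\A^m$ on which $\theta$ is a closed immersion, and restrict $\Phi$ to it. For this family $a(\fm)$ generates $(t_1,\ldots,t_r)$, and so does $a^-(\fm)$. Hence there are $z'_1,\ldots,z'_r\in\fm$ to which Lemma~\ref{l:slice}(2) applies with $\ell=1$. This gives $R\simeq(R/(z'_1,\ldots,z'_r))[[t_1,\ldots,t_r]]$.

(3) If \eqref{eq:product} holds, then the tangent map of $\theta$ has rank $m$ by (2), so $\theta$ is an isomorphism. If $\iota(X,x)=1$, then $\theta$ and the morphism in (1) are isomorphisms. A smooth factor of $\wh Y_x$ of positive dimension would then give a smooth factor of $\wh X_x$ of dimension greater than $m$, contradicting (2).
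\end{proof}

\begin{proof}[Proof of Theorem \ref{t:b}]
The divisibility is part of Proposition~\ref{p:universal}. If the orbit map is separable, then $\iota_\beta=1$. So $\iota(X,0)=1$, and Theorem~\ref{t:a}(3) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:c}]
We may translate $x$ to the origin and assume that $X$ is defined by $n=\binom{N+d}{d}$ polynomials of degree at most $d$. Take $\beta=\beta_0(N,n,d)$ and $D=(n^2+N)\binom{N+\beta}{N}$.

The map $H\to H/H_\red$ is flat with fiber $H_\red$. Hence $\iota_\beta$ is the multiplicity of $H$ along any irreducible component $H'$. Inside $\cK_\beta$, which is open in an affine space, $H$ is defined by the coefficients of $M\cdot f(\vp)-f$ modulo $(\xx)^{\beta+1}$. These are polynomials of degree at most $d+1$ in the coefficients of $M$ and $\vp$. Let $c\leq D$ be the codimension of $H'$. Then $c$ general linear combinations of these polynomials define a scheme which contains $H$ and has $H'$ as a component. Its multiplicity along $H'$ is at least $\iota_\beta$, and it is at most $(d+1)^c$ by B\'ezout's theorem \cite[Section 12.3]{Ful98}.

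Thus $\iota(X,x)\leq b(N,d):=(d+1)^D$. If $p=\charK k>b(N,d)$, the only power of $p$ satisfying this bound is $1$, and we conclude by Theorem~\ref{t:a}(3).
\end{proof}

The number $b(N,d)$ is explicit only in terms of Artin's bound, and we do not claim that it is optimal. The following example shows that it has to grow with both $N$ and $d$.

\begin{example}\label{ex:umbrella}
Let $\charK k=p$, let $q>1$ be a power of $p$, and let $X\subset\A^{2m+1}$ be given by $f=w^q+\sum_{i=1}^m z_iy_i^q$. The singular locus is $V(w,y_1,\ldots,y_m)$. The substitutions
\[
 w\mapsto w-\sum_i t_iy_i,\qquad z_i\mapsto z_i+t_i^q
\]
preserve $f$. So $X^{(0)}$ is the singular locus, and $(t_i)\mapsto(t_i^q)$ is a trajectory.

Conversely, a trajectory over a reduced germ $\Spf A$ has the form $w=y_i=0$, $z_i=c_i$, and it is $\infty$-trivial. Comparing terms of degree $q$ in $\gamma(a)=M\cdot f(\vp)$ gives $w^q+\sum c_iy_i^q=M(0)\lambda^q$ for a linear form $\lambda$ over $A$. Hence each $c_i$ is a $q$-th power in $A$. Therefore $\theta$ is $(t_i)\mapsto(t_i^q)$, we have $\iota(X,0)=q^m$, and $\wh X_0$ has no smooth factors.

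For $m=1$ and $q=p$ this is the umbrella of \cite{CH22}. The slice $z_1=0$ is given by $w^p=0$. It has a smooth factor, and the substitution above yields a purely inseparable cover. The slice $z_1=y_1$ is the cusp $w^p+y_1^{p+1}=0$. So transversal slices need not be isomorphic when $\iota(X,x)>1$.
\end{example}

\begin{remark}
Separability of the orbit maps is not necessary for \eqref{eq:product}. An isolated singularity has $m=0$ and $\iota(X,x)=1$, whereas the cusp in characteristic $2$ has an inseparable orbit map \cite[Example 2.9]{GP18}. The exact condition is that $\nu^{-1}(x)$ be reduced.
\end{remark}

\section{Purely inseparable covers and the proof of Theorem \ref{t:d}}\label{s:3}

From now on $\charK k=p>0$. We write $f=\ell_1\ell_2\ell_3\ell_4\,g$, where
\[
 \ell_1=u,\quad\ell_2=v,\quad\ell_3=u+v,\quad\ell_4=u+yv,\quad g=w^p-(yv)^{p-1}w-zv^p,
\]
and we put $X=V(f)\subset\A^5$ and $R=k[[u,v,w,y,z]]/(f)$. The factors $\ell_i$ are modeled on Whitney's four planes with varying cross-ratio \cite[Example 13.2]{Whi65}. They will force $y$ to be constant along the smooth factor of any purely inseparable cover. The factor $g$ encodes an Artin--Schreier cover of the $(y,z)$-plane, which will make this impossible.

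Consider
\[
 R_1=k[[u,v,w,y,z]]/(g)\longrightarrow\wt R=k[[u,v,y,s]],\qquad w\mapsto sv,\quad z\mapsto s^p-y^{p-1}s .
\]
Both rings are free of rank $p$ over $k[[u,v,y,z]]$, and the map becomes an isomorphism after inverting $v$. So $R_1$ is a domain with normalization $\wt R$. In particular, $R$ is reduced and has five minimal primes.

\begin{lemma}\label{l:axis}
The scheme $X^{(0)}$ is the $z$-axis.
\end{lemma}

\begin{proof}
For every $c\in k$, the automorphism
\begin{equation}\label{eq:action}
 w\mapsto w+cv,\qquad z\mapsto z+c^p-y^{p-1}c
\end{equation}
preserves $f$ and moves the origin to the point $z=c^p$ of the $z$-axis. So $X^{(0)}$ contains this axis.

The multiplicity of $X$ at $0$ is $p+4$. As $g$ is monic of degree $p$ in $w$, a point of this multiplicity has $u=v=0$, and then $w=0$. If $y\neq0$ at such a point, the equation $s^p-y^{p-1}s=z$ has a formal solution $s$ there, and $g=\prod_{j\in\mathbb F_p}(w-(s+jy)v)$. The formal neighborhood then has $p+4>5$ components, so the point is not in $X^{(0)}$.
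\end{proof}

\begin{proposition}\label{p:nonsplit}
There is no germ $\Spf C$ with a purely inseparable map $R\to C[[t]]$.
\end{proposition}

\begin{proof}
Suppose that such a map exists. It induces a homeomorphism of spectra, and the minimal primes of $C[[t]]$ are extended from $C$. Let $\fp_1,\ldots,\fp_4,\fp$ be the minimal primes of $C$ corresponding to $\ell_1,\ldots,\ell_4,g$. Let $B$ be the normalization of $C/\fp$, a complete local domain. Then $B[[t]]$ is the normalization of $(C/\fp)[[t]]$. The purely inseparable inclusion $R_1\subset(C/\fp)[[t]]$ therefore extends to a purely inseparable inclusion
\[
 \wt R\subset B[[t]].
\]
For $h\in B[[t]]$ let $h^0\in B$ denote its constant term.

\emph{Step 1: $\ell_i=\epsilon_i\ell_i^0$ for a unit $\epsilon_i\in B[[t]]$.} In $\Spec B[[t]]$ we have $V(\ell_i)=V(\fp_iB[[t]])$. Setting $t=0$ gives $V(\ell_i^0)=V(\fp_iB)$ in $\Spec B$. Hence $\ell_i$ and $\ell_i^0$ have the same zero set in $\Spec B[[t]]$. Since $\ell_i$ is a prime element of $\wt R$, this zero set is $V(P_i)$ for a prime $P_i$ of height one. As $B[[t]]$ is normal, one of the two nonzero elements $\ell_i,\ell_i^0$ divides the other. The quotient has constant term $1$, so it is a unit.

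\emph{Step 2: $y\equiv y^0$ modulo $P_1+P_2$.} We have $\ell_3^0=u^0+v^0$ and $\ell_4^0=u^0+y^0v^0$. By Step 1,
\[
 (\epsilon_1-\epsilon_3)u^0=(\epsilon_3-\epsilon_2)v^0,\qquad
 (\epsilon_1-\epsilon_4)u^0=(\epsilon_4y^0-\epsilon_2y)v^0 .
\]
Now $u^0\in P_1\setminus P_2$ and $v^0\in P_2\setminus P_1$. So $\epsilon_1-\epsilon_3$ and $\epsilon_1-\epsilon_4$ lie in $P_2$, while $\epsilon_3-\epsilon_2$ and $\epsilon_4y^0-\epsilon_2y$ lie in $P_1$. Modulo $P_1+P_2$ the four units therefore agree, and $y\equiv y^0$.

\emph{Step 3: the contradiction.} Let $\fq$ be the radical of $(u^0,v^0)$ in $B$, and let $\bar B=B/\fq$. By Step 1, $\fq[[t]]$ is the radical of $(u,v)B[[t]]$, and it contains $P_1+P_2$. We obtain a purely inseparable inclusion
\[
 k[[y,s]]=\wt R/(u,v)\subset\bar B[[t]] .
\]
Thus $\bar B$ is a complete local domain of dimension one. By Step 2 it contains $y$, so it is finite over $k[[y]]$.

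Choose a power $q$ of $p$ such that $\bar B[[t]]^q\subset k[[y,s]]$ and such that $t^q$ lies in the image of $R$ in $C[[t]]$. The ring $k[[y]]$ is integrally closed in $k[[y,s]]$, so $\bar B^q\subset k[[y]]$. The image of $R$ in $k[[y,s]]$ is $k[[y,z]]$, where $z=s^p-y^{p-1}s$. Hence $t^q$ lies in the maximal ideal of $k[[y,z]]$. Writing $s=\sum b_jt^j$ with $b_j\in\bar B$, we find
\[
 s^q=\sum_j b_j^q\,t^{qj}\in k[[y,z]] .
\]
But the automorphism $s\mapsto s+y$ of $k[[y,s]]$ fixes $k[[y,z]]$ pointwise and does not fix $s^q$.
\end{proof}

To obtain a normal example, we realize $X$ as a singular locus which can be recognized from the Zariski topology alone.

\begin{proof}[Proof of Theorem \ref{t:d}]
The first hypersurface is covered by Lemma~\ref{l:axis} and Proposition~\ref{p:nonsplit}. Let $X'\subset\A^8$ be defined by $F=\xi\eta-\zeta(\zeta+f)$, and put $I=(\xi,\eta,\zeta,f)$. At a singular point we have $\xi=\eta=0$, and both the product and the sum of $\zeta$ and $\zeta+f$ vanish. Conversely $F\in I^2$. Hence $\Sing X'=V(I)\simeq X$. This has codimension $3$ in $X'$, so $X'$ is normal. An isomorphism of formal neighborhoods preserves reduced singular loci, so ${X'}^{(0)}\subset X^{(0)}$. Equality holds because \eqref{eq:action} preserves $F$.

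Let $R'=\wh\cO_{X',0}$ and $W=\Spec R'[[\tau]]$, and let $\Sigma=V(I)\subset W$. The scheme $W$ is regular outside $\Sigma$. We claim that every homeomorphism of $W$ preserves $\Sigma$. Consider all irreducible components of codimension at least $3$ of intersections $D\cap D'$, where $D,D'\subset W$ are irreducible closed subsets of codimension $1$. Each such component lies in $\Sigma$. Otherwise the local ring at its generic point would be factorial, and the component would have codimension at most $2$ by Krull's theorem. On the other hand,
\[
 \Sigma=V(\xi,\zeta)\cap V(\eta,\zeta+f)
\]
is such an intersection and has pure codimension $3$. So $\Sigma$ is the union of all these components, and the claim follows.

Now suppose that $R'\to C[[t]]$ is purely inseparable. Then so is $R'[[\tau]]\to C[[t,\tau]]$, and we may identify $\Spec C[[t,\tau]]$ with $W$ as a topological space. Let $J$ be the radical of $IC[[t]]$. The radical ideal of $\Sigma$ in $C[[t,\tau]]$ is $J[[\tau]]$. By the claim, it is stable under the automorphism $t\mapsto t+\tau$. For $h=\sum h_it^i\in J$, write
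\[
 h(t+\tau)=\sum_i h^{(i)}(t)\,\tau^i .
\]
Then all $h^{(i)}$ lie in $J$. Substituting $\tau=-t$ gives $h_0\in J$, since $J$ is closed. The same argument applied to $h^{(i)}$, whose constant term is $h_i$, gives $h_i\in J$ for all $i$. Thus $J=J_0[[t]]$ with $J_0=J\cap C$. It follows that
\[
 R=R'/I\longrightarrow(C/J_0)[[t]]
\]
is purely inseparable, contradicting Proposition~\ref{p:nonsplit}.
\end{proof}

\begin{remark}
For both hypersurfaces, \eqref{eq:action} shows that $t\mapsto t^p$ is a trajectory. So $\iota$ divides $p$, and $\iota=p$ by Theorems~\ref{t:a}(3) and~\ref{t:d}. Hence there is a finite flat cover of degree $p$ by a product, although there is no purely inseparable one. In particular, no retraction onto the $z$-axis becomes a trivial family after base change by a power of Frobenius.
\end{remark}

In both examples the obstruction comes from a stratum of the singular locus that is larger than $X^{(0)}$. We do not know whether a purely inseparable cover $\wh\A^m\times V\to\wh X_x$ always exists when $\Sing X=X^{(x)}$ near $x$.

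\end{document}
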